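\documentclass[aps,prd,notitlepage,nofootinbib,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\dd}{\text{d}}

\begin{document}
\title{The Inverse Problem for Hawking Radiation from Rotating Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hawking spectrum of a rotating black hole determines its exterior metric. The result holds for separable Kerr-like metrics with two free radial functions, which need only be smooth in the strong field region and analytic at infinity, under a mild explicit condition on the asymptotic coefficients. The data are the emission spectrum of one massless scalar field, summed over all modes. It may be recorded over the whole sky, or by a single detector off the rotation axis at unknown distance and inclination, and only its asymptotic expansion at zero frequency is used. Earlier reconstructions from the Hawking spectrum were approximate, assumed spherical symmetry and a single potential barrier, and returned only the width of that barrier. Our method rests on the logarithms in the low frequency expansion. They separate the multipoles exactly, fix the metric at large radii, and restore the phase information that is needed to continue it down to the horizon.
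\end{abstract}
\maketitle

\section{Introduction}

Hawking radiation \cite{Hawking} is thermal at the horizon, but it crosses the exterior space-time before it reaches an observer. Each mode is thereby weighted with a greybody factor, so that the spectrum depends on the geometry all the way from the horizon to infinity. The inverse problem asks how much of this geometry can be recovered. There are two obstacles: the spectrum is a sum over infinitely many modes, and it contains probabilities but no phases.

V\"olkel, Konoplya and Kokkotas \cite{VKK} addressed this problem for spherically symmetric black holes with a single potential barrier. They extracted the first few greybody factors by a numerical fit and inverted the Gamow formula \cite{Gamow}. This gives an approximation to the width of each barrier as a function of energy, which is shared by infinitely many potentials. Semi-classical inversion has since been extended to analog systems, including rotating ones \cite{Analog}, and to energy dependent potentials \cite{AVK}. These studies start from individual modes, and their reconstruction is again not unique. A recent review \cite{Review} names the missing phase as an intrinsic source of degeneracy. Exact uniqueness theorems have been obtained by Daud\'e and Nicoleau \cite{DN1,DN2}, also for rotating black holes, but they take complex, angularly resolved scattering amplitudes as data.

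Here we show that neither obstacle destroys information. For Kerr-like black holes with unknown spin and two unknown radial functions, the mode-summed spectrum of a massless scalar field determines the entire exterior metric. No WKB approximation is made, the potentials may have any number of barriers, and neither the temperature nor the position of the observer has to be known. Spherically symmetric black holes are included as a special case.

The starting point is a known feature of the direct problem. The low frequency expansion of a greybody factor contains logarithms, which are resummed by the renormalized angular momentum of Mano, Suzuki and Takasugi \cite{MST,Tails}. This quantity is the monodromy exponent of the radial equation at infinity \cite{Castro,GS}. We use it as a label by which a single mode can be recognized in the sum.

Sec.~\ref{Hawking} introduces the metrics and their spectra, and Sec.~\ref{Inverse} develops the method. The uniqueness theorem is stated and proved in Sec.~\ref{Results}. A discussion and the conclusions follow in Secs.~\ref{Discussion} and \ref{Conclusions}, and three technical derivations are given in the appendix. Units are such that $G=c=\hbar=k_\text{B}=1$.

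\section{Hawking Radiation}\label{Hawking}

We first specify the space-times and the data.

\subsection{Black Hole Metrics}

We consider the separable metrics \cite{Carter,KSZ}
\begin{equation}\label{metric}
\dd s^2=-\frac{\Delta}{\Sigma}\left(\dd t-a\sin^2\theta\,\dd\phi\right)^2+\frac{\Sigma}{\Delta}\dd r^2+\Sigma\,\dd\theta^2+\frac{\sin^2\theta}{\Sigma}\left(F\,\dd\phi-a\,\dd t\right)^2,
\end{equation}
where $\Sigma=F-a^2\sin^2\theta$ and $a\geq0$. The functions $\Delta(r)$ and $F(r)$ are subject to no field equations, only to the following assumptions.
\begin{enumerate}
\item[(i)] They are smooth on $[r_\text{H},\infty)$, with $F>a^2$, with $\Delta>0$ for $r>r_\text{H}$, and with $\Delta(r_\text{H})=0<\Delta'(r_\text{H})$.
\item[(ii)] Beyond some unknown radius they are given by convergent Laurent series
\begin{equation}\label{asymptotics}
\Delta=r^2-2Mr+a^2+q+O(r^{-1}),\qquad F=r^2+a^2+p+O(r^{-1}),\qquad M>0.
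\end{equation}
\item[(iii)] The constants
\begin{equation}\label{alphabeta}
\alpha=\frac{15M^2-3q}{2}+2p,\qquad \beta=\frac{M^2-q}{8}
\end{equation}
satisfy $\alpha\notin\{0,\beta,-4\beta\}$.
\end{enumerate}
A term in $F$ that is linear in $r$ can be removed by shifting $r$. Assumption (iii) holds in particular if $p\geq0$ and $q\leq M^2$. With $F_\text{H}=F(r_\text{H})$, the surface gravity is $\kappa=\Delta'(r_\text{H})/(2F_\text{H})$, the temperature is $T_\text{H}=\kappa/2\pi$, and the angular velocity is $\Omega_\text{H}=a/F_\text{H}$.

\subsection{Energy Emission Spectra}

A minimally coupled massless scalar field has the modes $e^{-i\omega t+im\phi}S_{lm}(\theta)R(r)$. Here $S_{lm}$ is real, and $S_{lm}e^{im\phi}$ is a normalized eigenfunction of $-\nabla^2+\frac14+a^2\omega^2\sin^2\theta$ on the unit sphere. With $L=l+\frac12$, its eigenvalue is
\begin{equation}\label{Lambda}
\Lambda_{lm}=L^2+a^2\omega^2\left[\frac12+\frac{4m^2-1}{8(L^2-1)}\right]+O(\omega^4).
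\end{equation}
At fixed $m$ the unperturbed eigenvalues are simple and at least $2$ apart. Hence $\Lambda_{lm}$ is holomorphic in $\omega^2$ for $|a\omega|<1$, and $|\Lambda_{lm}-L^2|\leq|a\omega|^2$ for real $\omega^2$ \cite{Kato}. By elliptic regularity, $S_{lm}$ is holomorphic near $\omega=0$ uniformly in $\theta$, and $|S_{lm}|\leq CL^2$ for small real $\omega$.

We take the standard expression for the energy emitted per unit time, frequency and solid angle \cite{Hawking,Page,OW},
\begin{equation}\label{flux}
\frac{\dd^3E}{\dd t\,\dd\omega\,\dd\Omega}=\frac{\omega}{2\pi}\sum_{l,m}S_{lm}(\theta)^2\,n_{lm},\qquad
n_{lm}=\frac{\Gamma_{lm}(\omega)}{\exp\left[(\omega-m\Omega_\text{H})/T_\text{H}\right]-1},
\end{equation}
where $\Gamma_{lm}$ are the greybody factors. The detectors are described by a finite positive measure $\mu$ on $0\leq\theta\leq\pi$ that is not concentrated on the two poles. Dropping the factor $\omega/2\pi$, the data are
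\begin{equation}\label{data}
I(\omega)=\sum_{l,m}w_{lm}(\omega)\,n_{lm}(\omega),\qquad w_{lm}=\int S_{lm}^2\,\dd\mu .
\end{equation}
The total spectrum used in \cite{VKK} corresponds to $\dd\mu=2\pi\sin\theta\,\dd\theta$, for which $w_{lm}=1$. A single distant detector corresponds to a point mass, whose weight is the solid angle that the detector subtends. We do not assume that $\mu$ is known.

\subsection{Greybody Factors and Transmission}

From now on $s$ denotes the coordinate defined by $\dd s=\dd r/\Delta$. The radial equation is \cite{KSZ}
\begin{equation}\label{radial}
\partial_s^2R=(\lambda\Delta-K^2)R,\qquad K=F\omega-am,\qquad\lambda=\Lambda_{lm}-\tfrac14-2am\omega .
\end{equation}
With $K_\text{H}=F_\text{H}(\omega-m\Omega_\text{H})$, the solution that is ingoing at the horizon obeys
\begin{equation}\label{volterra}
R_\text{in}(s)=e^{-iK_\text{H}s}+\int_{-\infty}^s\frac{\sin K_\text{H}(s-s')}{K_\text{H}}\left(\lambda\Delta-K^2+K_\text{H}^2\right)R_\text{in}\,\dd s'.
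\end{equation}
The term in parentheses is $O(e^{\Delta'(r_\text{H})s'})$. If $\lambda$ and $\omega$ are regarded as independent, iteration therefore shows that $R_\text{in}$ is entire in $\lambda$ and holomorphic for $\text{Im}\,\omega>-\kappa$.

At large radii we use the coordinate $y$ defined by $\dd y/y=\dd r/\sqrt\Delta$ and $y/r\to1$. With $D=y\,\dd/\dd y$ and $\psi=\Delta^{1/4}R$, eq.~\eqref{radial} becomes
\begin{equation}\label{hill}
D^2\psi=(L^2+v)\psi,\qquad v=\Lambda_{lm}-L^2+Q-\omega^2P+2am\omega J-\frac{a^2m^2}{\Delta}\equiv\sum_{k\leq2}v_k\,y^k,
\end{equation}
where
\begin{equation}\label{PQ}
Q=\frac{D^2\Delta^{1/4}}{\Delta^{1/4}}-\frac14=\sum_{k\geq2}Q_ky^{-k},\qquad
P=\frac{F^2}{\Delta}=y^2+\sum_{k\geq1}P_ky^{2-k},\qquad
J=\frac F\Delta-1=\sum_{k\geq1}J_ky^{-k}.
\end{equation}
These series converge for large $|y|$. Writing $\eta=M^2-a^2-q$, eq.~\eqref{asymptotics} gives $r=y+M+\eta/(4y)+O(y^{-2})$ and $\Delta=y^2-\eta/2+O(y^{-1})$. It follows that
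\begin{equation}\label{first}
Q_2=-\frac\eta4,\qquad P_1=4M,\qquad P_2=\alpha+\frac{a^2}2,\qquad J_1=2M,\qquad J_2=2M^2-q+p .
\end{equation}

We also need the variables $\varpi=-i\omega$ and $z=\varpi y$, with $\ln\varpi=\ln\omega-i\pi/2$ for $\omega>0$. Then $v=\sum\hat v_kz^k$, where
\begin{equation}\label{orders}
\hat v_2=1,\qquad\hat v_1=4M\varpi,\qquad\hat v_0,\ \hat v_{-1}=O(\omega^2),\qquad\hat v_{-k}=O(\omega^k)\quad(k\geq2).
\end{equation}
The outgoing solution is fixed by $\psi_\text{up}\sim z^{-1/2-2M\varpi}e^{-z}$ as $z\to\infty$ in $|\arg z|\leq\pi/2$. Its construction by successive approximation \cite{Olver} converges locally uniformly in $\omega$. At fixed $z$ it is therefore holomorphic in $\omega$, also at $\omega=0$.

Let $W[\psi_1,\psi_2]=\psi_1D\psi_2-\psi_2D\psi_1$ and $\mathcal W=W[\psi_\text{in},\psi_\text{up}]$. For $\omega>0$ the conserved flux $\text{Im}(\bar\psi D\psi)$ equals $-K_\text{H}$ for $\psi_\text{in}$ and $e^{2\pi M\omega}$ for $\psi_\text{up}$. Expanding $\psi_\text{in}$ in $\psi_\text{up}$ and $\bar\psi_\text{up}$ gives $\Gamma_{lm}=4K_\text{H}e^{2\pi M\omega}/|\mathcal W|^2$, that is,
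\begin{equation}\label{n}
n_{lm}=\frac{\chi_m}{|\mathcal W|^2},\qquad
\chi_m=4F_\text{H}e^{2\pi M\omega}\frac{\omega-m\Omega_\text{H}}{\exp\left[(\omega-m\Omega_\text{H})/T_\text{H}\right]-1}.
\end{equation}
The function $\chi_m$ is holomorphic and positive at $\omega=0$.

\section{Inverse Problem}\label{Inverse}

We first determine the exact low frequency structure of a single mode. We then show that this structure can still be identified after the sum over all modes has been taken.

\subsection{Individual Transmissions}

\subsubsection{Origin of the Logarithms}

Fix $l$ and $m$, and let $\omega$ be small. In appendix \ref{AppFloquet} we construct a basis of solutions of eq.~\eqref{hill} in the form of a row vector $X(y)\,y^B$. The entries $X_\pm$ are $y^{\pm L}$ times Laurent series, and $B$ is a traceless $2\times2$ matrix. Both are holomorphic in $\omega$, and real whenever all $v_k$ are real. The matrix satisfies
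\begin{equation}\label{Borders}
B_{++}=-B_{--}=O(\omega^2),\qquad B_{+-}=O(\omega^{2l+2}),\qquad B_{-+}=O(1),
\end{equation}
and $B_{-+}=O(\omega^2)$ if $l=0$. The outgoing solution is
\begin{equation}\label{up}
\psi_\text{up}=\varpi^{-L}X\,y^B\,\varpi^B\,U,\qquad U=\begin{pmatrix}\varpi^{2l+1}u_+\\ u_-\end{pmatrix},
\end{equation}
where $u_\pm(\omega)$ are holomorphic and $u_-(0)\neq0$. All logarithms of $\omega$ come from the factor $\varpi^B$.

The square of $B$ is $\delta^2$ times the unit matrix, with $\delta^2=B_{++}^2+B_{+-}B_{-+}=O(\omega^4)$. Moreover $BU=O(\omega^2)$. In terms of the holomorphic row vector $\mathsf W=W[\psi_\text{in},Xy^B]$ we obtain
\begin{equation}\label{general}
\varpi^L\mathcal W=\mathsf WU\,\cosh(\delta\ln\varpi)+\mathsf WBU\,\frac{\sinh(\delta\ln\varpi)}{\delta}.
\end{equation}

The factor $\mathsf WU$ does not vanish at $\omega=0$. There it is a nonzero multiple of the Wronskian of $\psi_\text{in}$ with the real decaying solution $X_-\sim y^{-L}$. If $am\neq0$, the two are independent because $\psi_\text{in}$ carries flux. If $am=0$, eq.~\eqref{volterra} gives $R_\text{in}\geq1$, so that $\psi_\text{in}$ does not decay.

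The right-hand side of eq.~\eqref{general} is holomorphic in $\omega$ and entire in the variable $x=\omega^2\ln\omega$. Consequently
\begin{equation}\label{G}
n_{lm}=\omega^{2l+1}G_{lm}(\omega,x),
\end{equation}
where $G_{lm}$ is holomorphic near the origin and $G_{lm}(0,0)>0$.

\subsubsection{The Exponents}

We call a mode \emph{regular} if $l\geq2$ and the $\omega^2$ coefficient of $B_{++}$ is nonzero, and \emph{exceptional} otherwise. For a regular mode we choose the holomorphic square root $\delta_{lm}=B_{++}+O(\omega^{2l})$. Then $l+\delta_{lm}$ is the renormalized angular momentum. Appendix \ref{AppExponent} gives
\begin{equation}\label{delta}
\delta_{lm}=\frac{f(L)\,\omega^2+am\,h(L)\,\omega^3}{2L}+O(\omega^4),\qquad
f=-\alpha-\frac{\beta}{L^2-1},\qquad
h=\frac{8M^2}{L^2-\frac14}+\frac{J_2}{L^2-1}.
\end{equation}
In particular, only finitely many modes are exceptional. For $am=0$ the exponent is even in $\omega$, and we write
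\begin{equation}
\delta_{l0}=\nu_2(L)\,\omega^2+\nu_4(L)\,\omega^4+\dots,\qquad\nu_2=\frac{f}{2L}.
\end{equation}
For Kerr one finds $\nu_2=-2M^2(15l^2+15l-11)/[(2l-1)(2l+1)(2l+3)]$, in agreement with \cite{MST}. The same appendix shows that, for large $l$, the ratio $\nu_4/\nu_2$ is a nonconstant rational function of $L$.

\subsubsection{Expansion of the Regular Modes}

For a regular mode, the projectors $\Pi_\pm=\frac12(1\pm B/\delta)$ split eq.~\eqref{up} into two Floquet solutions $\psi_\pm=Xy^B\Pi_\pm U$. With $A_\pm=W[\psi_\text{in},\psi_\pm]$,
\begin{equation}\label{split}
\psi_\text{up}=\varpi^{-L}\left(\varpi^{-\delta}\psi_-+\varpi^{\delta}\psi_+\right),\qquad
\mathcal W=\varpi^{-L}\left(\varpi^{-\delta}A_-+\varpi^{\delta}A_+\right).
\end{equation}
Eq.~\eqref{Borders} and $1-B_{++}/\delta=O(\omega^{2l-2})$ imply $\Pi_+U=O(\omega^{2l-2})$. Thus $A_\pm$ are holomorphic, $A_-(0)\neq0$, and $\rho\equiv A_+/A_-=O(\omega^{2l-2})$.

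Let a star denote complex conjugation of the Taylor coefficients in $\omega$. Since $\delta$ is real for real $\omega$, eq.~\eqref{n} becomes
\begin{equation}\label{harmonics}
n_{lm}=\frac{c_{lm1}\,\omega^{2\delta}}{\left(1+e^{-i\pi\delta}\rho\,\omega^{2\delta}\right)\left(1+e^{i\pi\delta}\rho^*\omega^{2\delta}\right)}=\sum_{k\geq1}c_{lmk}(\omega)\,\omega^{2k\delta_{lm}(\omega)},\qquad
c_{lm1}=\frac{\chi_m\,\omega^{2l+1}}{A_-A_-^*}.
\end{equation}
The coefficients $c_{lmk}$ are holomorphic and $O(\omega^{2l+2k-1})$. The first one has exact order $2l+1$.

\subsubsection{Recovering the Phase}

If $am=0$, the equation and both boundary conditions are real for real $\varpi$. Hence $A_\pm^*(\omega)=A_\pm(-\omega)$, and eq.~\eqref{harmonics} gives
\begin{equation}
\Theta(\omega)\equiv-\frac{c_{l02}}{c_{l01}}=e^{-i\pi\delta}\rho(\omega)+e^{i\pi\delta}\rho(-\omega).
\end{equation}
We write this relation at $\omega$ and at $-\omega$ and use that $\delta$ is even. Solving for $\rho$ yields
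\begin{equation}\label{phase}
\rho(\omega)=\frac{e^{i\pi\delta}\,\Theta(-\omega)-e^{-i\pi\delta}\,\Theta(\omega)}{2i\sin2\pi\delta}.
\end{equation}
The complex ratio $\rho$ is therefore fixed by the emission probability alone. By eq.~\eqref{harmonics}, the three series $\delta_{l0}$, $c_{l01}$ and $c_{l02}$ then determine $n_{l0}$ for small $\omega$. Finally, since $A_-A_-^*$ is even, eq.~\eqref{n} shows that
\begin{equation}\label{slope}
c_{l01}=\text{const}\times\omega^{2l+1}\left[1+\left(2\pi M-\frac1{2T_\text{H}}\right)\omega+O(\omega^2)\right].
\end{equation}

\subsection{Energy Emission Spectra}

\subsubsection{Summing the Modes}

In appendix \ref{AppTail} we prove that there are constants $l_0$, $\omega_0$ and $C$ with
\begin{equation}\label{tail}
0\leq n_{lm}(\omega)\leq CL\,\omega^{L/2}\qquad(l\geq l_0,\quad|m|\leq l,\quad0<\omega<\omega_0).
\end{equation}
For any $l_1\geq l_0$, the modes with $l\geq l_1$ thus contribute $O(\omega^{l_1/2})$ to eq.~\eqref{data}. It follows that $I(\omega)$ has an asymptotic expansion in the monomials $\omega^ix^j=\omega^{i+2j}(\ln\omega)^j$, obtained by adding the Taylor series of eq.~\eqref{G} with the weights $w_{lm}$. Only finitely many modes contribute to each $i$. The monomials all have different orders of magnitude as $\omega\to0$, so their coefficients are determined by $I$.

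\subsubsection{Separating the Modes}

For a power series $d(\omega)=\tau\omega^2+O(\omega^3)$, we collect all terms of regular modes that carry the exponent $d$:
\begin{equation}\label{Cd}
C_d=\sum_{2k\delta_{lm}=d}w_{lm}\,c_{lmk}.
\end{equation}
This is a well defined formal power series. A tilde will denote the quantities of a second black hole, observed with its own measure $\tilde\mu$. The central step of the method is the following statement.

\medskip
\noindent\textbf{Lemma.} \emph{Suppose that $I-\tilde I=O(\omega^N)$ for every $N$. Then there is an $\epsilon>0$ such that $C_d=\tilde C_d$ whenever $0<|\tau|<\epsilon$.}
\medskip

\noindent\emph{Proof.} The two formal series in $(\omega,x)$ coincide. At each order $\omega^i$ this gives an identity among finitely many meromorphic functions of $x$, which holds near $x=0$ and hence everywhere. A term of eq.~\eqref{harmonics} contributes a polynomial times $e^{2k\nu_2x}$.

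For an exceptional mode let $\nu^2=\lim_{\omega\to0}\delta^2/\omega^4$, which is real. If $\nu=0$, eq.~\eqref{general} shows that the mode contributes a rational function of $x$. Otherwise it contributes a polynomial in $x$ and $e^{\pm2\nu x}$, divided by a power of a nonzero Laurent polynomial in $e^{2\nu x}$. Along the ray $\arg x=\pi/4$, the function $e^{2\nu x}$ tends exponentially to zero or to infinity. The quotient can be expanded there in a series of terms $e^{2k\nu x}$, $k\in\mathbb Z$, with polynomial coefficients of bounded degree.

Far out on this ray, the identity therefore reads $\sum_\sigma r_\sigma(x)e^{\sigma x}=0$ with rational $r_\sigma$, and only finitely many terms lie above any given exponential order. Every $r_\sigma$ must vanish. If not, select the terms of fastest exponential growth, and among them those of highest degree. Dividing by their common growth leaves a nonzero trigonometric polynomial that tends to zero, which is impossible.

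Choose $\epsilon$ below all nonzero values of $2|\nu|$ for the exceptional modes of both black holes. Only regular modes then contribute to $\sigma=\tau$. This proves, for $n=3$, the formal identity
\begin{equation}\label{classes}
\sum_{2k\delta_{lm}=d+O(\omega^n)}w_{lm}c_{lmk}\,\omega^{2k\delta_{lm}}
=\sum_{2k\tilde\delta_{lm}=d+O(\omega^n)}\tilde w_{lm}\tilde c_{lmk}\,\omega^{2k\tilde\delta_{lm}} .
\end{equation}
Suppose that it holds for some $n$. Divide by $\omega^d$ and expand in $\omega$ at fixed $x_n=\omega^n\ln\omega$. Each order is a finite sum of polynomials times exponentials $e^{\sigma x_n}$, where $\sigma$ is the $\omega^n$ coefficient of $2k\delta_{lm}-d$ or of $2k\tilde\delta_{lm}-d$. These exponentials are linearly independent over the polynomials, and the terms with $\sigma=0$ give eq.~\eqref{classes} for $n+1$.

Now keep the terms without logarithms and let $n\to\infty$. Only finitely many triples $(l,m,k)$ contribute to any given power of $\omega$, so the limit is $C_d=\tilde C_d$. \hfill$\square$

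\section{Applications and Results}\label{Results}

We now apply the method to obtain the main result.

\medskip
\noindent\textbf{Theorem.} \emph{Let two black holes of the form \eqref{metric} satisfy (i)--(iii), and let them be observed with measures $\mu$ and $\tilde\mu$ that are not concentrated on the poles. Suppose that}
\begin{equation}
I(\omega)-\tilde I(\omega)=O(\omega^N)\quad\text{\emph{as }}\omega\to0^+,\quad\text{\emph{for every }}N.
\end{equation}
\emph{Then $a=\tilde a$, $r_\text{H}=\tilde r_\text{H}$, and $\Delta=\tilde\Delta$ and $F=\tilde F$ on $[r_\text{H},\infty)$. If $a>0$ and both observations are made with a single detector, then $\sin\theta=\sin\tilde\theta$, and the detectors subtend the same solid angle.}
\medskip

The hypothesis is met in particular if the spectra agree on some interval $0<\omega<\omega_1$. TABLE \ref{table} lists several families to which the theorem applies. Each of them may be modified by arbitrary smooth changes of $\Delta$ and $F$ in a bounded region, as long as (i) is preserved.

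\begin{table}[h]
\caption{Examples that satisfy (i)--(iii) whenever they have a nondegenerate horizon. The parameter $Q_\text{e}$ is the charge, $b=Q_\text{e}^2/2M<M$, and $\ell$ is the bounce radius.\label{table}}
\begin{tabular}{|c||c|c|c|c|}
\hline
Model & $p$ & $q$ & $2\alpha$ & $8\beta$\\
\hline
Kerr, rotating Bardeen and Hayward \cite{BM} & $0$ & $0$ & $15M^2$ & $M^2$\\
Kerr-Newman & $0$ & $Q_\text{e}^2$ & $15M^2-3Q_\text{e}^2$ & $M^2-Q_\text{e}^2$\\
Kerr-Sen \cite{Sen} & $-b^2$ & $2Mb-b^2$ & $15M^2-6Mb-b^2$ & $(M-b)^2$\\
Rotating black bounce \cite{MFL} & $\ell^2$ & $\ell^2$ & $15M^2+\ell^2$ & $M^2-\ell^2$\\
\hline
\end{tabular}
\end{table}

The proof takes four steps. We repeatedly use that a nonconstant real rational function is strictly monotonic and of constant sign for large arguments.

\subsection{Reconstructing the Greybody Factors}\label{Step1}

We first show that the axisymmetric modes of one black hole can be told apart from all its other regular modes. Suppose that $\delta_{l'm'}$ is a constant multiple of $\delta_{l0}$, with $l$ and $l'$ both large. Then $\delta_{l'm'}$ is even. Since $h(L')\neq0$, eq.~\eqref{delta} forces $am'=0$. The ratio $\nu_4/\nu_2$ must then agree at $L$ and $L'$, so that $l'=l$. In particular the $\delta_{l0}$ with large $l$ are pairwise nonproportional, and each of the finitely many modes with small $l'$ is proportional to at most one of them. Hence, for all large $l$ and all regular $(l',m')$,
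\begin{equation}\label{nonprop}
\delta_{l'm'}\propto\delta_{l0}\quad\Longrightarrow\quad l'=l\ \text{ and }\ am'=0 .
\end{equation}

It follows that $C_d=w_lc_{l0k}$ for $d=2k\delta_{l0}$. Here $w_l=w_{l0}$ if $a>0$, while for $a=0$ the weight $w_l=\sum_mw_{lm}$ is a positive constant. Let $\mathcal L$ be the set of those $l$ with $w_l(0)\neq0$. Consecutive Legendre polynomials have no common zero, so $\mathcal L$ contains at least one of any two consecutive multipole numbers.

Take a large $l\in\mathcal L$ and $d=2\delta_{l0}$. The lemma gives $\tilde C_d\neq0$. Hence $\delta_{l0}=k'\tilde\delta_{l'm'}$ for a positive integer $k'$ and a mode whose weight does not vanish identically. By eq.~\eqref{nonprop}, different $l$ require different modes, so $l'\to\infty$ with $l$. Evenness then gives $\tilde am'=0$.

We now apply the lemma to $d=2\tilde\delta_{l'0}$ and find that $\tilde\delta_{l'0}$ is in turn a positive integer multiple of some $\delta_{l''m''}$. By eq.~\eqref{nonprop} the latter equals $\delta_{l0}$, so that $k'=1$. We conclude that
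\begin{equation}\label{match}
\delta_{l0}=\tilde\delta_{l'0},\qquad w_l\,c_{l0k}=\tilde w_{l'}\,\tilde c_{l'0k}\quad(k=1,2).
\end{equation}

Comparing the orders in $\omega$ for $k=1$ gives $l'\leq l$, and thus $|\nu_2(L)|=|\tilde\nu_2(L')|\geq|\tilde\nu_2(L)|$. The rational function $\nu_2^2-\tilde\nu_2^2$ is therefore nonnegative at arbitrarily large $L$. Exchanging the two black holes shows that it is also nonpositive at arbitrarily large $L$, so it vanishes identically. Monotonicity of $|\nu_2|$ now gives $l'=l$. With eq.~\eqref{phase} we arrive at
\begin{equation}\label{step1}
\delta_{l0}=\tilde\delta_{l0},\qquad\rho_{l0}=\tilde\rho_{l0},\qquad w_l\,n_{l0}=\tilde w_l\,\tilde n_{l0}
\end{equation}
for all large $l\in\mathcal L$ and small $\omega>0$. These are equalities of functions, because the series in eq.~\eqref{match} converge. In particular $f=\tilde f$, so that $\alpha=\tilde\alpha$ and $\beta=\tilde\beta$.

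\subsection{Reconstructing Spin and Mass}

The spin is read off from the modes with $m=l$. We claim that $ah=\pm\tilde a\tilde h$ as rational functions. Otherwise we may assume that $|ah|>|\tilde a\tilde h|$ for large $L$. Let $l$ be large, and let $(l',m',k)$ be a term of either black hole with exponent $d=2\delta_{ll}$. The $\omega^2$ coefficients give $k\nu_2(L')=\nu_2(L)$. Since $\nu_2$ is nonzero on regular modes and $|\nu_2|$ eventually decreases to zero, this implies $l'\geq l$.

The ratio of the $\omega^3$ and $\omega^2$ coefficients must agree as well. If $a'$ and $h'$ belong to the black hole in question, this gives
\begin{equation}
l\left|\frac{ah(L)}{f(L)}\right|=|m'|\left|\frac{a'h'(L')}{f(L')}\right|\leq l'\left|\frac{ah(L')}{f(L')}\right|\leq l\left|\frac{ah(L)}{f(L)}\right|.
\end{equation}
The last inequality holds because $\alpha\neq0$, so that $l|h/f|$ eventually decreases strictly to zero. Equality throughout, together with the sign of the $\omega^3$ coefficient, leaves only the term $(l,l,1)$ of the first black hole. Thus $\tilde C_d=0$ and $C_d=w_{ll}c_{ll1}$. But $w_{ll}(0)\propto\int\sin^{2l}\theta\,\dd\mu>0$, which contradicts the lemma.

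The claim is proved. Comparing the poles of $h$ in eq.~\eqref{delta}, and using $a,\tilde a\geq0$, we find $aM^2=\tilde a\tilde M^2$ and $aJ_2=\tilde a\tilde J_2$. Now
\begin{equation}
J_2+2M^2=\frac{\alpha+4\beta}{2}
\end{equation}
is nonzero and the same for both black holes. Hence $a=\tilde a$, and $M=\tilde M$ if $a>0$.

If $a=0$, the weights in eq.~\eqref{step1} are constants. Since $n_{l0}$ is real analytic for $\omega>0$, the last equality there extends to all frequencies. The potential in the tortoise coordinate, eq.~\eqref{schroedinger} below, is integrable, so $\Gamma_{l0}\to1$ as $\omega\to\infty$. The exponential decay rate of $n_{l0}$ gives $T_\text{H}=\tilde T_\text{H}$, and eq.~\eqref{slope} then gives $M=\tilde M$.

In both cases eq.~\eqref{alphabeta} yields $q=\tilde q$ and $p=\tilde p$.

\subsection{Reconstructing the Far Region}

By eq.~\eqref{first}, the coefficients $P_k$ and $Q_k$ of the two black holes agree for $k\leq2$. Suppose that they agree for $k\leq2n-2$, where $n\geq2$, and write $[Y]=\tilde Y-Y$ for any quantity $Y$. Appendix \ref{AppExponent} shows that, for large $l$,
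\begin{equation}\label{induction}
2L\,[\delta_{l0}]=\varpi^{2n}\Big([Q_{2n}]\gamma_{2n}+4M[Q_{2n-1}]\gamma_{2n-1}+[P_{2n}]\gamma_{2n-2}+4M[P_{2n-1}]\gamma_{2n-3}\Big)+O(\omega^{2n+1}).
\end{equation}
Here $\gamma_k(L)$ is a rational function whose largest pole lies at $L=k/2$. The four functions in eq.~\eqref{induction} are therefore linearly independent. The left-hand side vanishes for infinitely many $l$ by eq.~\eqref{step1}, and $M\neq0$, so all four differences vanish. By induction, $P=\tilde P$ and $Q=\tilde Q$ for large $y$.

The functions $\Delta^{1/4}$ and $\tilde\Delta^{1/4}$ solve the same equation $D^2u=(\frac14+Q)u$, and both equal $y^{1/2}+O(y^{-3/2})$. Every nonzero solution is asymptotic to a multiple of $y^{1/2}$ or of $y^{-1/2}$, so they coincide. The relations $F^2=P\Delta$, $Dr=\sqrt\Delta$ and $r=y+M+O(y^{-1})$ then show that the two metrics agree for $r\geq r_0$, for some $r_0$.

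\subsection{Reconstructing the Potentials}

It remains to pass from $r_0$ to the horizon, where no analyticity is available. Let $m=0$, let $l\in\mathcal L$ be large, and let $\omega>0$ be small. For $r\geq r_0$ the solutions $\psi_\pm$ in eq.~\eqref{split} are the same for both black holes. Each is a multiple of a real solution, because $B$ is real with distinct real eigenvalues. Since $\psi_\text{up}$ carries flux, neither can vanish, and they form a basis. The equality $\rho=\tilde\rho$ therefore means that $\psi_\text{in}$ and $\tilde\psi_\text{in}$ are proportional for $r\geq r_0$. In other words,
\begin{equation}
\mathcal D(\lambda,\omega)=\left(R_\text{in}\,\partial_s\tilde R_\text{in}-\tilde R_\text{in}\,\partial_sR_\text{in}\right)\Big|_{r_0}
\end{equation}
vanishes at $\lambda=\Lambda_{l0}(\omega)-\frac14$. By holomorphy this holds in the whole disc $|\omega|<\min(\kappa,\tilde\kappa,1/a)$, which does not depend on $l$.

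Next we complexify the angular momentum, as in \cite{DN1,DN2}. Fix $\omega=i\varpi$ in this disc with $\varpi>0$, and put $\lambda=k^2$ with $\text{Re}\,k>0$. Eq.~\eqref{radial} gives
\begin{equation}
\frac1k\,\bar R_\text{in}\,\partial_sR_\text{in}\Big|_{r_0}=\int_{-\infty}^{s(r_0)}\left(\frac{|\partial_sR_\text{in}|^2+F^2\varpi^2|R_\text{in}|^2}{k}+k\,\Delta|R_\text{in}|^2\right)\dd s .
\end{equation}
The right-hand side has positive real part. So $\mathfrak m(k)=\partial_sR_\text{in}/(kR_\text{in})|_{r_0}$ is holomorphic with positive real part, and $(\mathfrak m-1)/(\mathfrak m+1)$ is bounded. This function and its counterpart with a tilde agree at the real points $k_l=(\Lambda_{l0}-\frac14)^{1/2}=L+O(1/L)$, for all large $l\in\mathcal L$.

By the Blaschke condition, a bounded holomorphic function on $\text{Re}\,k>0$ vanishes identically if it has distinct real zeros $k_l\to\infty$ with $\sum1/k_l=\infty$ \cite{Duren}. Hence $\mathfrak m=\tilde{\mathfrak m}$. By holomorphy in $\omega$, we have $\mathcal D(\lambda,i\varpi)=0$ for all $\lambda>0$ and all $\varpi>0$.

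Finally we introduce the tortoise coordinate by $\dd r_*=F\,\dd r/\Delta$ and $r_*(r_0)=0$. With $\Psi=\sqrt F R$, eq.~\eqref{radial} takes the Schr\"odinger form
\begin{equation}\label{schroedinger}
\frac{\dd^2\Psi}{\dd r_*^2}+\left(\omega^2-V_\lambda\right)\Psi=0,\qquad V_\lambda=\lambda\frac{\Delta}{F^2}+\frac{1}{\sqrt F}\frac{\dd^2\sqrt F}{\dd r_*^2}.
\end{equation}
The Borg-Marchenko theorem \cite{BorgMarchenko} states that a real integrable potential on a half-line is determined by the logarithmic derivative of the square integrable solution at the endpoint, given for all sufficiently negative energies. We have just shown that these data agree on $(-\infty,0]$. Therefore $V_\lambda=\tilde V_\lambda$ for every $\lambda>0$.

Two values of $\lambda$ separate the two terms of $V_\lambda$. The second term gives a linear differential equation for $\sqrt F$, whose initial values at $r_0$ are common to both black holes. Thus $F=\tilde F$ as functions of $r_*$. The first term then gives $\Delta=\tilde\Delta$, and $\dd r=\Delta\,\dd r_*/F$ identifies the radial coordinates. The two metrics agree down to the horizon.

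For the last statement of the theorem let $a>0$. We have seen that $(l,l,1)$ is the only term with exponent $2\delta_{ll}$ when $l$ is large. Since now $c_{ll1}=\tilde c_{ll1}$, the lemma gives $\int\sin^{2l}\theta\,\dd\mu=\int\sin^{2l}\theta\,\dd\tilde\mu$ for all large $l$. For point masses this fixes $\sin\theta$ and the weight, and the proof is complete. \hfill$\square$

\section{Discussion}\label{Discussion}

We now compare the theorem with the reconstruction of widths, state its limits, and relate it to other inverse problems.

\subsection{Potential Widths and Uniqueness}

For $a=0$ and $\lambda=l(l+1)$, eq.~\eqref{schroedinger} is a scattering problem of the type studied in \cite{VKK}. The theorem determines each of its potentials completely. Different metrics of our class with equal barrier widths therefore have different spectra. This does not conflict with the existence of different potentials that share one transmission probability \cite{Review}. We use infinitely many potentials built from the same two functions, and their long range tails produce the logarithms from which eq.~\eqref{phase} recovers the phase.

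Rotation adds the unknown spin, the sum over $m$ and the angular weights to the problem. It also supplies the $\omega^3$ term in eq.~\eqref{delta}. The weights change the coefficients in the expansion of the spectrum but not its exponents, which is why the position of the observer need not be known.

\subsection{Limitations}

Like \cite{VKK}, we assume data without errors. The theorem establishes uniqueness and gives no stability estimate. Its proof uses arbitrarily high orders of the low frequency expansion, so it does not replace a fit as a practical tool.

We have treated the scalar field, whose equation separates on every metric \eqref{metric}. The vector perturbations used as examples in \cite{VKK} are not covered. Neither are extremal horizons, non-separable metrics, tails that are not analytic at infinity, or an observer exactly on the rotation axis. We do not know whether assumption (iii) is necessary.

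\subsection{Connection to Related Inverse Problems}

For Kerr black holes, the structure of eq.~\eqref{split} goes back to \cite{MST}. Its role in resumming the logarithms of absorption probabilities is described in \cite{Tails}, and matrices analogous to $B$ appear in the running of tidal responses \cite{GS,CSZ}. What we add is its use for the inverse problem: the separation of the sum, the phase formula \eqref{phase}, and the recovery of the metric from the exponents.

The induction in eq.~\eqref{induction} resembles the recovery of the Taylor series of a potential from its quantum Birkhoff normal form by Colin de Verdi\`ere and Guillemin \cite{CdVG}. There too the odd coefficients are visible only through their product with the first one, whose role is played here by the mass. For single potential wells it is also known that the first correction to the Bohr-Sommerfeld rule generically removes the width ambiguity, up to reflection \cite{Wells}.

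The last step of our proof follows the complex angular momentum strategy of Daud\'e and Nicoleau. In \cite{DN2} they recover the parameters of a Kerr-Newman-de Sitter black hole, along with certain radial functions, from the Dirac scattering operators at one energy. Near-horizon expansions of rotating metrics have recently been reconstructed from pole-skipping points \cite{RLW}. Both approaches start from angularly resolved complex data, whereas our input is a single real function of frequency.

\section{Conclusions}\label{Conclusions}

We have shown that the scalar Hawking spectrum determines the spin and both radial functions of a Kerr-like black hole, under assumptions (i)--(iii). One detector off the rotation axis is sufficient. For a rotating black hole its inclination, up to equatorial reflection, and its solid angle are determined as well. The approximate reconstruction of barrier widths in spherical symmetry is thereby extended to an exact uniqueness theorem for the whole exterior metric, with rotation included. Fields of higher spin and the effect of measurement errors remain open.

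\section{Appendix}

\subsection{Floquet Solutions}\label{AppFloquet}

Here we derive eqs.~\eqref{Borders} and \eqref{up}. Write $X=\sum_{j\in L+\mathbb Z}X_jy^j$ with row vectors $X_j$, normalized by $X_L=(1,0)$ and $X_{-L}=(0,1)$. Then $Xy^B$ solves eq.~\eqref{hill} if
\begin{equation}\label{matrixrec}
X_j\left[(j+B)^2-L^2\right]=\sum_kv_kX_{j-k}\qquad\text{for all }j.
\end{equation}
We regard this as an equation in $\ell^1$ for $B$ and the remaining $X_j$, which we measure in the norm $\sum(1+j^2)|X_j|$. For $v=0$ all unknowns vanish. The linearization at this point multiplies $X_j$ by $j^2-L^2$ for $j\neq\pm L$, and the two rows of $B$ by $\pm2L$, so it is invertible. The analytic implicit function theorem gives a solution as a power series in the $v_k$ with real coefficients, convergent when $\sum|v_k|$ is small.

Assign the degree $k$ to $v_k$. By eq.~\eqref{matrixrec}, every monomial in the entry $X_{j,\pm}$ has degree $j\mp L$. The monomials in the diagonal entries of $B$ have degree $0$, those in $B_{+-}$ have degree $2L$, and those in $B_{-+}$ have degree $-2L$. The construction is thus covariant under rescalings of $y$, and the same series converge on every circle $|y|=Y$ on which $\sum|v_k|Y^k$ is small. For large $Y$ this sum is at most $C(|\omega|^2Y^2+1/Y)$. We obtain solutions on an annulus $Y_0\leq|y|\leq z_0/|\omega|$, with $Y_0$ and $z_0$ independent of $\omega$. They are holomorphic in $\omega$ at fixed $y$.

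Each $v_k$ with $k\geq0$ is $O(\omega^2)$. A monomial of degree $0$ contains at least one such factor, and a monomial of degree $2l+1$ contains at least $l+1$. For $l=0$ we have $m=0$, so that $v_{-1}=O(\omega^2)$ as well, and every monomial of degree $-1$ is $O(\omega^2)$. This proves the stated orders of $B$.

The same construction in the variable $z$ gives $\hat X=X\mathsf S^{-1}$ and $\hat B=\mathsf SB\mathsf S^{-1}$, where $\mathsf S=\text{diag}(\varpi^{-L},\varpi^L)$. These are holomorphic in $\omega$ on $|z|=z_0$. At $\omega=0$ only $\hat v_2=1$ survives, and $\hat B=0$ because $2L$ is odd. The entries $\hat X_\pm$ are then nonzero multiples of the modified Bessel functions $I_{\pm L}(z)$, which are independent. We therefore have a basis for all small $\omega$. Its Wronskian is a nonzero constant, and it is also $y^{\text{tr}B}$ times a single-valued function. Hence $\text{tr}B$ is an integer, which must be zero.

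We can now write $\psi_\text{up}=\hat Xz^{\hat B}(u_+,u_-)^T$ with holomorphic $u_\pm$. At $\omega=0$ the left-hand side is a multiple of the Macdonald function of order $L$, which is unbounded at $z=0$. Thus $u_-(0)\neq0$. Substituting $z=\varpi y$ gives eq.~\eqref{up}.

\subsection{Expansion of the Exponents}\label{AppExponent}

\subsubsection{A Variation Formula}

Since $\hat B_{-+}=O(\omega^{2l+1})$, the quantities $\xi_n=\hat X_{L+n,+}$ and $B_{++}$ satisfy, up to that order, the scalar recursion
\begin{equation}\label{scalarrec}
\xi_n\left[(L+\delta+n)^2-L^2\right]=\sum_k\hat v_k\,\xi_{n-k},\qquad\xi_0=1,
\end{equation}
with $B_{++}$ in place of $\delta$. By the degree rule, $\xi_n=O(\omega^{-n})$ for $n<0$. At order $\omega^N$ the recursion is solved upwards from $n=-N$. One divides by $n(n+2L)$ to find $\xi_n$, and at $n=0$ by $2L$ to find $\delta$.

We may therefore solve eq.~\eqref{scalarrec} in formal power series, treating $L$ as an indeterminate and $\hat v_0$ as a given series of order $\omega^2$. No denominator vanishes at $L=l+\frac12$ as long as $N<2l$. The formal solution thus gives the Taylor coefficients of $\delta_{lm}$ of all orders below $2l$.

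Let $\psi=z^{L+\delta}\sum\xi_nz^n$, and let $\check\psi$ be the formal solution obtained from it by $L\to-L$. Its exponent is $-L-\delta$, because the Wronskian of the two is constant. Let $\tilde\psi$ belong to a second equation with the same $M$, and write $\check\psi\tilde\psi=z^{[\delta]}\sum g_kz^k$. The coefficient of $z^{[\delta]}$ in the identity $D\,W[\check\psi,\tilde\psi]=[v]\,\check\psi\tilde\psi$ is
\begin{equation}\label{variation}
\left(2L+O(\omega^2)\right)[\delta]=\sum_{k\geq0}[\hat v_{-k}]\,g_k .
\end{equation}

Up to $O(\omega^2)$, both equations reduce to the Coulomb equation $D^2\psi=\mathcal U\psi$ with $\mathcal U=L^2+4M\varpi z+z^2$. For this equation $\delta=0$, and $\xi_n=0$ for $n<0$. A product $g$ of two of its solutions obeys $D^3g=4\,\mathcal UDg+2(D\mathcal U)g$. Comparing coefficients gives $g_k=\gamma_k+O(\omega^2)$ for even $k$ and $g_k=4M\varpi\gamma_k+O(\omega^2)$ for odd $k$, where $\gamma_{-1}=0$, $\gamma_0=1$ and
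\begin{equation}\label{gamma}
k(k^2-4L^2)\,\gamma_k=\begin{cases}4(k-1)\gamma_{k-2},&k\text{ even},\\ 4(k-1)\gamma_{k-2}+(4k-2)\gamma_{k-1},&k\text{ odd}.\end{cases}
\end{equation}

By induction, $\gamma_k$ is finite and has the sign $(-1)^{\lceil k/2\rceil}$ for $L>k/2$. Indeed, for odd $k\geq3$ the two terms on the right have the same sign and cannot cancel. The right-hand side is in particular nonzero at $L=k/2$. So for every $k\geq1$ the largest pole of $\gamma_k$ lies at $L=k/2$.

\subsubsection{Consequences}

To obtain eq.~\eqref{delta}, we compare eq.~\eqref{hill} with the Coulomb equation. With $\gamma_1=2/(1-4L^2)$ and $\gamma_2=-1/(2L^2-2)$, eq.~\eqref{variation} gives
\begin{equation}
2L\delta=\Lambda_{lm}-L^2-P_2\,\omega^2+\frac{8amM^2\omega^3}{L^2-\frac14}+\frac{\omega^2\left(Q_2-a^2m^2+2am\omega J_2\right)}{2(L^2-1)}+O(\omega^4).
\end{equation}
After inserting eqs.~\eqref{Lambda} and \eqref{first}, the spin drops out of the $\omega^2$ term, and eq.~\eqref{delta} follows.

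To obtain eq.~\eqref{induction}, we compare two black holes with equal $a$ and $M$, at $m=0$. The right-hand side of eq.~\eqref{variation} is then
\begin{equation}
\sum_{k\geq2n-1}\varpi^k\left([Q_k]\,g_k+[P_k]\,g_{k-2}\right),
\end{equation}
and its leading term is the one displayed in eq.~\eqref{induction}.

It remains to show that $\nu_4/\nu_2$ is not constant. Second order perturbation theory gives the $\omega^4$ coefficient of $\Lambda_{l0}$ as $a^4(\varepsilon_{l-2}-\varepsilon_l)$, where
\begin{equation}
\varepsilon_l=\frac{(l+1)^2(l+2)^2}{2(2l+1)(2l+3)^3(2l+5)}.
\end{equation}
This coefficient is rational in $L$, and hence so is $\nu_4$. The coefficient has at most a simple pole at $L=0$.

Eq.~\eqref{scalarrec} at $n=0$ reads $2L\delta+\delta^2=\hat v_0+\sum_{k\neq0}\hat v_k\xi_{-k}$. The equations with $n\neq0$ express the last sum as $\omega^2$ times a power series in $\omega$ and $\delta$. The coefficients of this series are regular at $L=0$, since only divisions by $n(n+2L)$ occur. The $\omega^4$ coefficient of the sum is therefore at most linear in $\nu_2$, and
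\begin{equation}
2L\,\nu_4=-\nu_2^2+O(1/L)\qquad(L\to0).
\end{equation}
By assumption (iii), $f(0)=\beta-\alpha\neq0$. Thus $\nu_2$ has a simple pole at $L=0$ and $\nu_4$ has a triple pole, so their ratio is not constant.

\subsection{Bound on the High Multipoles}\label{AppTail}

Here we prove eq.~\eqref{tail}. The frequency is small and positive, and $C$ denotes constants that are independent of $l$, $m$ and $\omega$. Choose $y_1$ so large that the series \eqref{PQ} converge, $P\leq2y^2$ and $\Delta\geq4a^2$ for $y\geq y_1$. Put $y_2=L/(4\omega)$.

For $y\leq y_1$ we have $|\lambda\Delta-K^2+K_\text{H}^2|\leq CL^2\Delta\leq CL^2e^{\Delta'(r_\text{H})s}$, and the kernel in eq.~\eqref{volterra} is bounded by $s-s'$. The iteration is then majorized by the Bessel function $I_0(CLe^{\Delta'(r_\text{H})s/2})$. Hence the vector $(\psi_\text{in},D\psi_\text{in})$ has norm at most $e^{CL}$ at $y_1$.

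For $y\geq y_2$ put $\zeta=\omega y\geq L/4$ and $\varphi=\zeta^{1/2}\psi_\text{up}$. Eq.~\eqref{hill} becomes
\begin{equation}
\varphi''+\left[1+\frac{4M\omega}{\zeta}+O\!\left(\frac{L^2}{\zeta^2}\right)\right]\varphi=0 .
\end{equation}
The quantity $\mathcal E=|\varphi'|^2+(1+4M\omega/\zeta)|\varphi|^2$ obeys $|\mathcal E'|\leq CL^2\zeta^{-2}\mathcal E$ and tends to $2e^{2\pi M\omega}$ at infinity. Hence $(\psi_\text{up},D\psi_\text{up})$ has norm at most $e^{CL}$ at $y_2$.

Between $y_1$ and $y_2$ we have $L^2+v\geq L^2/4$ for large $l$. The solution with initial values $(1,0)$ at $y_1$ grows at least like $\cosh[\frac L2\ln(y/y_1)]$. The transfer matrix from $y_1$ to $y_2$ is real with unit determinant, so its singular values are $\sigma$ and $1/\sigma$, with
\begin{equation}
\sigma\geq\tfrac12(y_2/y_1)^{L/2}\geq\tfrac12(4y_1\omega)^{-L/2}.
\end{equation}

We rotate the two vectors of initial values into the singular bases of this matrix and call the results $\mathsf a$ and $\mathsf b$. Then $\mathcal W=\sigma\,\mathsf a_1\mathsf b_2-\sigma^{-1}\mathsf a_2\mathsf b_1$. Real rotations preserve the flux, so $|\mathsf a_1\mathsf a_2|\geq|K_\text{H}|$ and $|\mathsf b_1\mathsf b_2|\geq1$. Together with the upper bounds on the norms, this gives
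\begin{equation}
|\mathcal W|\geq\sigma\,|K_\text{H}|\,e^{-2CL}-\sigma^{-1}e^{2CL}.
\end{equation}
For small $\omega$ we have $|K_\text{H}|=|F_\text{H}\omega-am|\geq F_\text{H}\omega$ for every $m$. It follows that $|\mathcal W|\geq\omega^{-L/4}$ for $l\geq l_0$ and $\omega<\omega_0$, with suitable $l_0$ and $\omega_0$. Since $0<\chi_m\leq CL$, eq.~\eqref{n} yields eq.~\eqref{tail}.

\end{document}
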